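\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\parskip\medskipamount

\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\newcommand*{\x}{\times}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Chb}{\overline{\mathrm{Ch}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Isotropy of orthogonal sums of quadratic forms over field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
O'Shea's lower bound on the first Witt index of a multiple of a Pfister form is extended to forms that need have no Pfister factor. The first Witt index of an anisotropic sum of two isotropy-equivalent forms is shown to be at least the sum of their first Witt indices, with equality for generic sums, and this equality is shown to characterise isotropy equivalence. More generally, for arbitrary anisotropic forms $p$ and $q$, a necessary and sufficient condition is given for the first Witt index of the generic sum $p\perp tq$ to exceed that of $p$, and its exact value is determined whenever it does so. Both O'Shea's bound and the Cassels--Pfister Subform Theorem are special cases. The proofs rest on a description of the first Witt index in terms of secant lines.
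\end{abstract}

\maketitle

\section{Introduction}

Multiplication by a Pfister form is the principal known source of anisotropic quadratic forms whose first Witt index exceeds one. In \cite[Theorem 2.5]{OS1}, O'Shea proved that
\begin{equation}\label{oshea}
i_1(\pi\otimes q)\geqs(\dim\pi)\,i_1(q)
\end{equation}
whenever $\pi$ is similar to a Pfister form, $\dim q\geqs 2$ and $\pi\otimes q$ is anisotropic. He later showed that equality holds when $\pi$ is generic \cite[Proposition 3.1]{OS2}, and the corresponding questions in characteristic two were treated by Lorenz and Zemkov\'a \cite{LZ}. The proof of \eqref{oshea} depends on the multiplicative properties of $\pi$, through theorems of Wadsworth and Shapiro \cite{WS} and of Roussey \cite{R}.

By induction, \eqref{oshea} amounts to the inequality $i_1(aq\perp q)\geqs 2i_1(q)$ for scalars $a$. We show that the two summands need not be similar, nor even of the same dimension. By Theorem~\ref{sum}, if $p$ and $q$ become isotropic over the same field extensions and $p\perp q$ is anisotropic, then
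\[
i_1(p\perp q)\geqs i_1(p)+i_1(q).
\]
For the generic sum $p\perp tq$ over $F(t)$ this is an equality. The hypothesis cannot be weakened, since the inequality fails for the generic sum of every other pair of anisotropic forms. Example~\ref{half} exhibits a sum to which the new bound applies and which has no Pfister factor.

These statements are consequences of our main result, Theorem~\ref{main}, in which no relation between the anisotropic forms $p$ and $q$ is assumed. Let $i$ be the Witt index of $q$ over the function field of $p$, and let $k=\dim q-2i$. We prove that
\[
i_1(p\perp tq)>i_1(p)\quad\Longleftrightarrow\quad k<\dim p-i_1(p)\ \text{ and }\ \binom{i+k-1}{k}\text{ is odd},
\]
and that $i_1(p\perp tq)=\dim p-k$ in this case. This number is then the least positive Witt index of $p\perp aq$, as $a$ ranges over the non-zero elements of all field extensions. The case $k=0$ gives the Cassels--Pfister Subform Theorem (see Corollary~\ref{subform}). By symmetry, the theorem determines $i_1(p\perp tq)$ whenever it exceeds the smaller of $i_1(p)$ and $i_1(q)$. In the remaining range, the Witt indices of $p$ and $q$ over field extensions do not determine it (Example~\ref{range}), and we have only a formula in terms of algebraic cycles (Proposition~\ref{general}).

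Our method is geometric. In Section~2 we set up the invariant of symmetric squares that appears in Rost's degree formula. In Section~3 we use it to count, modulo two, the secant lines of subvarieties of an anisotropic quadric, and we show that these counts determine the first Witt index. In Section~4 this is applied to ruled joins of two quadrics. The final section returns to \eqref{oshea}.

All fields have characteristic different from two, and all forms are regular quadratic forms. Unexplained terminology is that of \cite{LAM} and \cite{EKM}. We write $i_W(q)$ for the Witt index of a form $q$ over a field $F$, and $D_F(q)$ for the set of its non-zero values. For $q$ anisotropic of dimension at least two, $F(q)$ is the function field of its projective quadric, and we set
\[
i_1(q)=i_W(q_{F(q)}),\qquad e(q)=\dim q-i_1(q).
\]
Such a form has \emph{maximal splitting} if $e(q)$ is a power of two. Two such forms $p$ and $q$ are \emph{isotropy equivalent} if $p_{F(q)}$ and $q_{F(p)}$ are both isotropic. Witt indices do not change under purely transcendental extensions. Consequently, if $q_K$ is isotropic, then
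\begin{equation}\label{generic}
i_W(\psi_{F(q)})\leqs i_W(\psi_K)\quad\text{for every form $\psi$ over $F$.}
\end{equation}
We use both theorems of Springer: anisotropic forms remain anisotropic over extensions of odd degree, and $p\perp tq$ has Witt index $i_W(p)+i_W(q)$ over $F(\!(t)\!)$ \cite[Theorems VII.2.7 and VI.1.4]{LAM}. We also require \cite[Theorem 1]{H}, a part of \cite[Theorem 4.1]{KM} and the main theorem of \cite{K}. In these statements, $p$ and $q$ are anisotropic of dimension at least two.

\begin{theorem}\label{hoff} $($Hoffmann$)$ If a power of two satisfies $\dim p\leqs 2^n<\dim q$, then $p$ remains anisotropic over $F(q)$.
\end{theorem}

\begin{theorem}\label{km} $($Karpenko, Merkurjev$)$ If $p$ and $q$ are isotropy equivalent, then $e(p)=e(q)$.
\end{theorem}

\begin{theorem}\label{karp} $($Karpenko$)$ The integer $e(q)$ is divisible by a power of two that is at least $i_1(q)$.
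\end{theorem}

We set $\binom mn=0$ unless $0\leqs n\leqs m$. By Theorem~\ref{karp} and Lucas's theorem,
\begin{equation}\label{lucas}
\binom{e(q)+i_1(q)-1}{i_1(q)-1}\quad\text{and}\quad\binom{e(q)-1}{i_1(q)-1}\quad\text{are odd.}
\end{equation}

Schemes are quasi-projective over the base field, and $\Ch$ denotes Chow groups modulo two, for which our reference is \cite{Fu}. The next fact is standard.

\begin{lemma}\label{odd} If the projective quadric of a form $\psi$ over $F$ carries an $r$-dimensional cycle of odd degree, then $i_W(\psi)>r$.
\end{lemma}

\begin{proof} Suppose that $w=i_W(\psi)\leqs r$. Over $F(t_1,\ldots,t_w)$, the form $\psi$ has the anisotropic subform $\psi_{\mathrm{an}}\perp\la t_1,\ldots,t_w\ra$ of codimension $w$. Intersecting the cycle with $w$ hyperplanes that define this subform, and then with $r-w$ others, gives a zero-cycle of odd degree on an anisotropic quadric. This contradicts Springer's theorem.
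\end{proof}

\section{Symmetric squares of cycles}

The invariant $\eta$ of this section is due to Rost; see \cite{M} and \cite{Ha}. Working modulo classes that come from varieties without points of odd degree is a device taken from Vishik's isotropic Chow groups \cite{V}. We prove the properties that we need.

Call a scheme \emph{even} if all its closed points have even degree. Anisotropic quadrics are even, as is every scheme that maps to an even scheme. For a scheme $Y$, let $\Chb(Y)$ be the quotient of $\Ch(Y)$ by the images of the push-forwards along all proper morphisms $T\to Y$ with $T$ even. Chern classes act on $\Chb(Y)$, by the projection formula. If $Y$ is open in a projective scheme and has even complement, then the localisation sequence shows that $\deg\colon\Chb_0(Y)\to\mathbb{Z}/2$ is well defined. This degree is unaffected by removing a further even closed subset from $Y$.

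Let $X$ be an even projective scheme. Exchanging the factors gives an \'etale double cover
\[
\varpi\colon (X\x X)\setminus\Delta\longrightarrow X^{(2)}:=\big((X\x X)\setminus\Delta\big)/\mathfrak{S}_2 .
\]
Its source is even. The scheme $X^{(2)}$ is open in the symmetric square of $X$. Since $2$ is invertible, the diagonal embeds $X$ in the symmetric square, so the complement of $X^{(2)}$ is even as well. For a line bundle $L$ on $X$, let $L^{(2)}=\varpi_*\mathrm{pr}_1^*L$, a vector bundle of rank two. We put $\theta=c_1(\OO_X^{(2)})$.

\begin{lemma}\label{square} Let $X$ be an even projective scheme and $L$ a globally generated line bundle on $X$.
\begin{enumerate}[$(i)$]
\item The rule $[S]\mapsto[S^{(2)}]$, for integral closed subschemes $S\subset X$, defines a homomorphism $\Ch_r(X)\to\Chb_{2r}(X^{(2)})$, written $\alpha\mapsto\alpha^{(2)}$.
\item For $\alpha\in\Ch_r(X)$, we have $(c_1(L)\alpha)^{(2)}=c_2(L^{(2)})\,\alpha^{(2)}$.
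\item The operators $c_1(L^{(2)})$ and $\theta$ agree on $\Chb(X^{(2)})$.
\end{enumerate}
\end{lemma}

\begin{proof} First extend the rule additively to cycles. If $D\subset X$ is an equidimensional closed subscheme with cycle $\sum m_j[S_j]$, then
\[
[D^{(2)}]=\sum_j m_j^2\,[S_j^{(2)}]+\varpi_*\sum_{j<l}m_jm_l\,[(S_j\x S_l)\setminus\Delta],
\]
as one checks after applying $\varpi^*$, which is injective on cycles. Hence $[D^{(2)}]=[D]^{(2)}$ in $\Chb(X^{(2)})$.

Now let $S\subset X$ be integral, let $M$ be a line bundle on $X$, and let $s$ be a non-zero section of $M|_S$ with zero scheme $D$. It induces a section of $M^{(2)}$ over $S^{(2)}$, whose pull-back under $\varpi$ is $(\mathrm{pr}_1^*s,\mathrm{pr}_2^*s)$. This section is regular, with zero scheme $D^{(2)}$. Thus, by \cite[Proposition 14.1]{Fu},
\[
c_2(M^{(2)})\,[S^{(2)}]=[D]^{(2)} .
\]
The left side does not depend on $s$. Every non-zero rational function on $S$ is a quotient of two such sections for a sufficiently ample $M$, so $(i)$ follows. Taking $M=L$ gives $(ii)$.

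Finally, $\det L^{(2)}\simeq\det\OO_X^{(2)}\otimes N$, where $N$ is the norm of $\mathrm{pr}_1^*L$ along $\varpi$. For every class $\beta$ we have $c_1(N)\beta=\varpi_*(c_1(\mathrm{pr}_1^*L)\,\varpi^*\beta)$, which vanishes in $\Chb(X^{(2)})$. This proves $(iii)$.
\end{proof}

For $\alpha\in\Ch_r(X)$, we define
\[
\eta(\alpha)=\deg\big(\theta^{2r}\alpha^{(2)}\big)\in\mathbb{Z}/2,
\]
and we extend $\eta$ additively to inhomogeneous classes. We also define polynomials $f_m$ by
\begin{equation}\label{fib}
\sum_{m\geqs 0}f_m(x)T^m=\frac{1}{1-T-xT^2}.
\end{equation}
Thus $f_m(x)=\sum_{0\leqs 2a\leqs m}\binom{m-a}{a}x^a$ and $f_{m+2}=f_{m+1}+xf_m$.

\begin{prop}\label{eta} Let $X$ be an even projective scheme and $\alpha\in\Ch_r(X)$.
\begin{enumerate}[$(i)$]
\item If $g\colon X\to Y$ is a morphism to an even projective scheme, then $\eta(g_*\alpha)=\eta(\alpha)$.
\item If $L$ is a globally generated line bundle, $h=c_1(L)$ and $0\leqs m\leqs 2r$, then
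\[
\eta(f_m(h)\alpha)=\deg\big(c_1(L^{(2)})^{2r-m}\,s_m(L^{(2)})\,\alpha^{(2)}\big),
\]
where $s_m$ denotes the $m$-th Segre class.
\end{enumerate}
\end{prop}

\begin{proof} For $(i)$, let $\alpha=[S]$ with $S$ integral, and write $g_*[S]=\delta[g(S)]$. Let $U\subset S^{(2)}$ be the open set of pairs with distinct images. Its complement maps to the diagonal of the symmetric square of $Y$, and so is even. Hence $\eta(\alpha)$ may be computed on $U$. The morphism $U\to Y^{(2)}$ is proper, the double cover of $Y^{(2)}$ pulls back to that of $U$, and $[U]$ pushes forward to $\delta^2[g(S)^{(2)}]$. As $\delta^2\equiv\delta \pmod 2$, the projection formula gives $(i)$.

For a bundle of rank two, $s_m=\sum_a\binom{m-a}{a}c_1^{m-2a}c_2^a$ modulo two. Thus $(ii)$ follows from Lemma~\ref{square}.
\end{proof}

\section{The first Witt index and secant lines}

Let $\varphi$ be an anisotropic form on an $F$-vector space $V$ of dimension $d+2\geqs 2$. Let $X\subset\PP(V)$ be its quadric, of dimension $d$, and let $h$ be the hyperplane class. Let $G$ be the Grassmannian of lines in $\PP(V)$, with tautological bundle $\mathcal{T}$ of rank two, and put $\sigma_m=c_m(V/\mathcal{T})$.

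Sending two distinct points to the line through them defines a morphism $\lambda\colon X^{(2)}\to G$ with $\lambda^*\mathcal{T}^{\vee}\simeq\OO(1)^{(2)}$. By Proposition~\ref{eta}~$(ii)$,
\begin{equation}\label{schubert}
\eta(f_m(h)\alpha)=\deg\big(\lambda^*(\sigma_1^{2r-m}\sigma_m)\,\alpha^{(2)}\big)
\quad\text{for }\alpha\in\Ch_r(X),\ 0\leqs m\leqs 2r.
\end{equation}
Since $V/\mathcal{T}$ has rank $d$, we obtain the following.

\begin{lemma}\label{vanish} If $\alpha\in\Ch_r(X)$ and $d<m\leqs 2r$, then $\eta(f_m(h)\alpha)=0$.
\end{lemma}

For $\alpha\in\Ch^b(X)$ with $0\leqs 2b\leqs d$, we define the \emph{secant number} of $\alpha$ to be
\[
\nu(\alpha)=\eta(f_d(h)\alpha)\in\mathbb{Z}/2 .
\]
When $2b=d$, this is the parity of the number of secant lines of $\alpha$ through a general point of $\PP(V)$. Its relevance to isotropy comes from moving that point onto $X$, because a line that meets a quadric in three points is contained in it.

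\begin{prop}\label{trisecant} We have $\nu([X])=1$. If $\nu(\alpha)=1$ for some $\alpha\in\Ch^b(X)$ with $0<2b\leqs d$, then $e(\varphi)\leqs 2b$.
\end{prop}

\begin{proof} Let $G^{\circ}\subset G$ be the open set corresponding to the planes in $V$ on which $\varphi$ is regular. Its complement is even, as a degenerate plane contains an isotropic vector. The morphism $\lambda$ is an isomorphism over $G^\circ$, with inverse given by intersecting a line with $X$.

Let $S\subset X$ be integral of codimension $b$, where $2b\leqs d$, and let $\Sigma\subset G$ be the schematic closure of the image of $S^{(2)}\cap\lambda^{-1}(G^\circ)$. Computing degrees on $G^\circ$, we deduce from \eqref{schubert} that
\[
\nu([S])=\deg\big(\sigma_1^{d-2b}\sigma_d\,[\Sigma]\big).
\]
The right side is an intersection number on the projective variety $G$, and so may be computed over any extension $K/F$. A non-zero vector $v\in V_K$ gives a section of $V/\mathcal{T}$ over $G_K$. Its zero scheme is the space $\PP(V_K/Kv)$ of lines through $[v]$, on which $\sigma_1$ is the hyperplane class. For $S=X$ we have $\Sigma=G$, and therefore $\nu([X])=1$.

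For the second statement we may assume, by additivity, that $\alpha=[S]$. Take $K=F(\varphi)$, and let $[v]\in X(K)$ be the generic point, which does not lie on $S_K$. By \cite[Proposition 14.1]{Fu}, the class $\sigma_d[\Sigma_K]$ is represented by a cycle $\beta$ supported on those lines of $\Sigma_K$ that pass through $[v]$. As a cycle on $\PP(V_K/Kv)$, it has dimension $d-2b$ and odd degree.

We claim that all these lines lie in $X_K$. Over the open set of lines $\ell\not\subset X$, the scheme of pairs $(\ell,y)$ with $y\in\ell\cap X$ is finite and flat of degree two. Hence the lines $\ell\not\subset X$ that meet $X\setminus S$ form an open subset of $G$. This subset is disjoint from the image of $S^{(2)}$, and hence from $\Sigma$. Since $[v]\in X_K\setminus S_K$, the claim follows.

Thus $\beta$ lies on the quadric of the form induced by $\varphi$ on $v^{\perp}/Kv$. This form has Witt index $i_1(\varphi)-1$. Lemma~\ref{odd} gives $i_1(\varphi)-1>d-2b$, that is, $e(\varphi)\leqs 2b$.
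\end{proof}

To prove a converse, and for later use, we consider two anisotropic quadrics $P$ and $Q$, of dimensions $d$ and $d'$, with hyperplane classes $h$ and $h'$. For $u\in\mathbb{Z}$ and $Z\in\Ch_{d+u-1}(P\x Q)$, let $\mu(Z)\in\mathbb{Z}/2$ be the degree of the restriction of $Z$ to the generic fibre $Q_{F(P)}$. This restriction has dimension $u-1$, and $\mu(Z)=0$ if $u\leqs 0$. If $q$ is the form defining $Q$, then
\begin{equation}\label{mu}
\mu\neq 0\text{ on }\Ch_{d+u-1}(P\x Q)\quad\Longleftrightarrow\quad 1\leqs u\leqs i_W(q_{F(P)}).
\end{equation}
Indeed, one implication is Lemma~\ref{odd}, and for the other we take the closure of a linear subspace of the generic fibre.

\begin{lemma}\label{product} Let $Z\in\Ch_r(P\x Q)$, where $r=d+u-1$, and let $l,m\geqs 0$.
\begin{enumerate}[$(i)$]
\item If $l+m\leqs 2r$, and if $l>d$ or $m>d'$, then $\eta(f_l(h)f_m(h')Z)=0$.
\item If $d+m\leqs 2r$, then there are classes $\alpha_b\in\Ch^b(P)$ such that
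\[
\eta(f_d(h)f_m(h')Z)=\binom{m-u+1}{u-1}\mu(Z)+\sum_{0<2b\leqs m-2u+2}\nu(\alpha_b).
\]
\end{enumerate}
\end{lemma}

\begin{proof} For $0\leqs 2a\leqs m$, let $Z_a\in\Ch_{r-a}(P)$ be the push-forward of $h'^aZ$. By Proposition~\ref{eta}~$(i)$,
\[
\eta(f_l(h)f_m(h')Z)=\sum_{0\leqs 2a\leqs m}\binom{m-a}{a}\eta(f_l(h)Z_a).
\]
If $l+m\leqs 2r$, then $l\leqs 2(r-a)$ in each term. For $l>d$, all terms therefore vanish by Lemma~\ref{vanish}, and $(i)$ follows by symmetry.

For $l=d$, we have $\eta(f_d(h)Z_a)=\nu(Z_a)$, and $Z_a$ has codimension $b=a-u+1$, so that $2b\leqs m-2u+2$. The class $Z_a$ is zero if $b<0$, and equals $\mu(Z)[P]$ if $b=0$. Since $\nu([P])=1$, this proves $(ii)$.
\end{proof}

\begin{theorem}\label{secant} Let $\varphi$ be an anisotropic form with quadric $X$ of dimension $d\geqs 0$. Then $i_1(\varphi)\geqs 2$ if and only if $\nu$ is non-zero on $\Ch^b(X)$ for some $b$ with $0<2b\leqs d$. In this case, $e(\varphi)=2b$ for the least such $b$.
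\end{theorem}

\begin{proof} Put $j=i_1(\varphi)$ and $e=e(\varphi)=d+2-j$. By Proposition~\ref{trisecant}, every $b$ as in the statement satisfies $e\leqs 2b\leqs d$, which forces $j\geqs 2$.

Conversely, suppose that $j\geqs 2$. By \eqref{mu}, there exists $Z\in\Ch_{d+j-1}(X\x X)$ with $\mu(Z)=1$. Let $m=d+j$. Then $m>d$ and $d+m\leqs 2(d+j-1)$, so both parts of Lemma~\ref{product} apply and yield
\[
0=\binom{e+j-1}{j-1}+\sum_{0<2b\leqs e}\nu(\alpha_b).
\]
The binomial coefficient is odd by \eqref{lucas}. Hence $\nu(\alpha_b)=1$ for some $b$ with $0<2b\leqs e$, and necessarily $2b=e$.
\end{proof}

\section{The isotropy of orthogonal sums}

Throughout this section, $p$ and $q$ are anisotropic forms over $F$, of dimensions $d+2\geqs 2$ and $d'+2\geqs 2$. Their \emph{generic sum} is the anisotropic form $p\perp tq$ over $E=F(t)$. Its first Witt index is the best lower bound that holds uniformly for all scalars, in the following sense.

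\begin{lemma}\label{special} The integer $i_1(p\perp tq)$ is the least positive value of $i_W(p_K\perp aq_K)$, as $K$ ranges over the extensions of $F$ and $a$ over $K^{\x}$. In particular, it is symmetric in $p$ and $q$.
\end{lemma}

\begin{proof} The value is attained for $K=E(p\perp tq)$ and $a=t$. Given any $K$ and $a$, embed $E$ in $K(z)$ by $t\mapsto az^2$. Over $K(z)$, the form $p\perp tq$ becomes isometric to $p\perp aq$. If $p_K\perp aq_K$ is isotropic, then \eqref{generic} gives $i_1(p\perp tq)\leqs i_W(p_K\perp aq_K)$.
\end{proof}

Let $P$, $Q$ and $X$ be the quadrics over $E$ of $p$, $q$ and $p\perp tq$. Then $X$ has dimension $D=d+d'+2$. It contains $P$ and $Q$, together with every line joining a point of $P$ to a point of $Q$. These lines are the fibres of the projective bundle
\[
\rho\colon J=\PP\big(\OO(-1,0)\oplus\OO(0,-1)\big)\longrightarrow P\x Q,
\]
which comes with a morphism $g\colon J\to X$ such that $g^*\OO(1)=\OO_J(1)$. We write $\xi$ for the hyperplane class of $X$ and for its pull-back to $J$. The \emph{join} of $Z\in\Ch_r(P\x Q)$ is the class $J(Z)=g_*\rho^*Z\in\Ch_{r+1}(X)$.

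\begin{lemma}\label{join} If $Z\in\Ch_r(P\x Q)$ and $2r\geqs d+d'$, then
\[
\nu(J(Z))=\eta\big(f_d(h)f_{d'}(h')Z\big).
\]
\end{lemma}

\begin{proof} The projective bundle formula gives $\rho_*(\xi^a\rho^*Z)=\sum_{l+m=a-1}h^lh'^mZ$. From \eqref{fib}, we have the polynomial identity
\[
\frac{f_D(x)-f_D(y)}{x-y}=\sum_{l+m=D-2}f_l(x)f_m(y).
\]
Applying Proposition~\ref{eta}~$(i)$ to $g$ and then to $\rho$, we obtain
\[
\nu(J(Z))=\eta\big(f_D(\xi)\rho^*Z\big)=\sum_{l+m=d+d'}\eta\big(f_l(h)f_m(h')Z\big).
\]
By Lemma~\ref{product}~$(i)$, only the term with $(l,m)=(d,d')$ can be non-zero.
\end{proof}

Because $t$ is transcendental, joins account for all the secant numbers that we need. This gives a formula valid for every pair of forms.

\begin{prop}\label{general} Let $R$ be the set of integers $r$ such that $2r\geqs d+d'$ and $\eta(f_d(h)f_{d'}(h')Z)=1$ for some $Z\in\Ch_r(P\x Q)$. Then $i_1(p\perp tq)=1$ if $R$ is empty, and
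\[
i_1(p\perp tq)=2\max R+2-d-d'
\]
otherwise.
\end{prop}

\begin{proof} Let $b$ satisfy $0<2b\leqs D$, and put $r=d+d'+1-b$. These values of $r$ are exactly those with $2r\geqs d+d'$ and $r\leqs d+d'$, and we have $D+2-2b=2r+2-d-d'$. By Theorem~\ref{secant} and Lemma~\ref{join}, it suffices to show that $\Ch^b(X)$ is generated by joins and by classes whose secant number is zero.

Let $Y\subset\PP^{D+1}_F$ be defined by $p=q=0$. Then $X\setminus Y_E$ is the generic fibre of the morphism $(-p:q)\colon\PP^{D+1}_F\setminus Y\to\PP^1_F$. Restriction to an open subset and restriction to a generic fibre are surjective on Chow groups, so $\Ch^b(X\setminus Y_E)$ is generated by $\xi^b$. Next, $g$ identifies $Y_E\setminus(P\sqcup Q)$ with the complement of the two canonical sections of $\rho$. This is an open subset of a line bundle over $P\x Q$, so its Chow groups consist of pull-backs from $P\x Q$.

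By the localisation sequence, $\Ch^b(X)$ is therefore generated by joins, by $\xi^b$, and by classes supported on $P$ or on $Q$. Since $b>0$, each generator that is not a join is pushed forward from the quadric of a proper subform of $p\perp tq$. Such a quadric has dimension less than $D$. Applying Lemma~\ref{vanish} to it, with $m=D$, shows that the generator has secant number zero on $X$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main} Let $p$ and $q$ be anisotropic forms over $F$ of dimension at least two. Let $i=i_W(q_{F(p)})$ and $k=\dim q-2i$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $i_1(p\perp tq)>i_1(p)$.
\item $k<\dim p-i_1(p)$ and $\binom{i+k-1}{k}$ is odd.
\end{enumerate}
If these conditions hold, then $i_1(p\perp tq)=\dim p-k$. Consequently, for every extension $K/F$ and every $a\in K^{\x}$, the form $p_K\perp aq_K$ is then either anisotropic or of Witt index at least $\dim p-k$.
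\end{theorem}

\begin{proof} Put $n=\dim q=d'+2$. Neither $i$ nor $e(p)$ changes on passing from $F$ to $E$. Let $u$ be an integer such that
\begin{equation}\label{u}
n-2u<e(p).
\end{equation}
Since $e(p)\leqs d+1$, we have $d+d'\leqs 2(d+u-1)$, so Lemma~\ref{product}~$(ii)$ applies with $m=d'$. The classes $\alpha_b$ occurring there satisfy $0<2b\leqs n-2u<e(p)$, and their secant numbers vanish by Proposition~\ref{trisecant}. Thus
\begin{equation}\label{key}
\eta\big(f_d(h)f_{d'}(h')Z\big)=\binom{n-u-1}{u-1}\mu(Z)
\quad\text{for all }Z\in\Ch_{d+u-1}(P\x Q).
\end{equation}
For $u=i$, the binomial coefficient in \eqref{key} equals $\binom{i+k-1}{k}$.

Assume $(ii)$. Then $i\geqs 1$, since $\binom{k-1}{k}=0$, and $u=i$ satisfies \eqref{u}. By \eqref{mu} and \eqref{key}, the integer $d+i-1$ belongs to the set $R$ of Proposition~\ref{general}. Hence
\[
i_1(p\perp tq)\geqs d-d'+2i=\dim p-k>i_1(p).
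\]

Assume $(i)$. Then $i_1(p\perp tq)\geqs 2$, so $R$ is non-empty. Write $\max R=d+u-1$, so that $i_1(p\perp tq)=\dim p-(n-2u)$. Condition $(i)$ says precisely that $u$ satisfies \eqref{u}. By \eqref{key} and \eqref{mu}, the coefficient $\binom{n-u-1}{u-1}$ is odd and $1\leqs u\leqs i$.

Suppose that $u<i$. By \eqref{mu}, there exists $Z'\in\Ch_{d+u}(P\x Q)$ with $\mu(Z')=1$. Then $\mu(h'Z')=1$, and \eqref{key} gives
\[
1=\eta\big(f_d(h)\,h'f_{d'}(h')Z'\big)=\eta\big(f_d(h)f_{d'+2}(h')Z'\big)+\eta\big(f_d(h)f_{d'+1}(h')Z'\big).
\]
As $d+d'+2\leqs 2(d+u)$, both terms on the right vanish by Lemma~\ref{product}~$(i)$, a contradiction. Hence $u=i$, which proves $(ii)$ and the equality $i_1(p\perp tq)=\dim p-k$. The last assertion follows from Lemma~\ref{special}.
\end{proof}

When $q_{F(p)}$ is hyperbolic, we have $k=0$ and condition $(ii)$ holds automatically. In that case, our next statement is the Cassels--Pfister Subform Theorem \cite[Theorem X.4.5]{LAM}.

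\begin{cor}\label{subform} Suppose that $p$ and $q$ satisfy condition $(ii)$ of Theorem~\ref{main}. For all $a\in D_F(p)$ and $b\in D_F(q)$, the form $bq$ contains a subform of $ap$ of dimension $\dim p-k$.
\end{cor}

\begin{proof} Both $ap$ and $bq$ represent $1$, so $ap\perp -bq$ is isotropic. By Theorem~\ref{main}, its Witt index is at least $\dim p-k$. Since $ap$ and $bq$ are anisotropic, we can therefore split off a common value from them $\dim p-k$ times in succession.
\end{proof}

If $i_1(p)=1$, then Theorem~\ref{main} determines $i_1(p\perp tq)$ for every $q$.

\begin{example} Let $p\perp q$ be an anisotropic Pfister form of dimension $2^{n+1}$, where $2\leqs\dim p\leqs 2^n$ and $i_1(p)=1$. Over $F(p)$, the form $q$ is Witt equivalent to $-p$. Hence $k=\dim p-2$ and $i+k-1=2^n-2$. The coefficient $\binom{2^n-2}{k}$ is odd exactly when $k$ is even. Thus $i_1(p\perp tq)$ equals $2$ if $\dim p$ is even, and $1$ otherwise.
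\end{example}

Applied to $(p,q)$ and to $(q,p)$, Theorem~\ref{main} either computes $i_1(p\perp tq)$ or shows that it is at most $\min\{i_1(p),i_1(q)\}$. In the latter range, there is no formula in terms of the dimensions and Witt indices of $p$ and $q$.

\begin{example}\label{range} Over $F=\mathbb{C}(\!(a_1)\!)\cdots(\!(a_4)\!)$, let
\[
p=\la 1,a_1\ra\otimes\la 1,a_2\ra,\qquad q=\la 1,a_1\ra\otimes\la 1,a_3\ra,\qquad q'=\la 1,a_4\ra\otimes\la 1,a_3\ra.
\]
By adjoining square roots of $a_2$ and $a_3$, one sees that $(i_W(p_K),i_W(q_K))$ and $(i_W(p_K),i_W(q'_K))$ both range over $\{0,2\}^2$ as $K/F$ varies. We have $i_1(p\perp tq)\geqs 2$ by \eqref{oshea}, since $p\perp tq$ is a multiple of $\la 1,a_1\ra$. However, $i_W(p\perp q')=1$, so $i_1(p\perp tq')=1$ by Lemma~\ref{special}.
\end{example}

\section{Isotropy-equivalent forms and multiples of Pfister forms}

We now specialise Theorem~\ref{main} to obtain the promised extension of \eqref{oshea}, together with its converse.

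\begin{theorem}\label{sum} For anisotropic forms $p$ and $q$ over $F$ of dimension at least two, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $p$ and $q$ are isotropy equivalent.
\item $i_1(p\perp tq)=i_1(p)+i_1(q)$.
\item $i_1(p\perp tq)>\max\{i_1(p),i_1(q)\}$.
\end{enumerate}
If these conditions hold and $p\perp q$ is anisotropic, then
\[
i_1(p\perp q)\geqs i_1(p)+i_1(q),\quad\text{or equivalently,}\quad e(p\perp q)\leqs 2e(q).
\]
\end{theorem}

\begin{proof} Assume $(i)$, and let $i$ and $k$ be as in Theorem~\ref{main}. Two applications of \eqref{generic} give $i=i_1(q)$, while $e(p)=e(q)$ by Theorem~\ref{km}. Hence $k=e(q)-i<e(p)$, and $\binom{i+k-1}{k}=\binom{e(q)-1}{i-1}$ is odd by \eqref{lucas}. Theorem~\ref{main} now gives $i_1(p\perp tq)=\dim p-k=i_1(p)+i_1(q)$, which is $(ii)$.

Clearly $(ii)$ implies $(iii)$. Condition $(ii)$ of Theorem~\ref{main} forces $i\geqs 1$. Applying that theorem to $(p,q)$ and to $(q,p)$, we see that $(iii)$ implies $(i)$. The final assertion follows from Lemma~\ref{special}, with $K=F(p\perp q)$ and $a=1$.
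\end{proof}

\begin{cor}\label{chain} Let $q_0,\ldots,q_n$ be anisotropic forms over $F$ of dimension at least two. Suppose that $q_{l+1}\simeq q_l\perp p_l$, with $p_l$ isotropy equivalent to $q_l$, for $0\leqs l<n$. Then
\[
i_1(q_n)\geqs 2^ni_1(q_0)+\dim q_n-2^n\dim q_0 .
\]
\end{cor}

\begin{proof} Repeated use of Theorem~\ref{sum} gives $e(q_n)\leqs 2^ne(q_0)$.
\end{proof}

The inequality \eqref{oshea} is the case in which each $p_l$ is a scalar multiple $a_lq_l$, since $q_n\simeq\la 1,a_0\ra\otimes\cdots\otimes\la 1,a_{n-1}\ra\otimes q_0$ in that case. The results on maximal splitting in \cite[Proposition 2.7 and Corollary 2.8]{OS1} extend in the same way.

\begin{cor} Let $p$ and $q$ be isotropy-equivalent forms such that $p\perp q$ is anisotropic. If $q$ has maximal splitting, then so does $p\perp q$, and $i_1(p\perp q)=i_1(p)+i_1(q)$.
\end{cor}

\begin{proof} Let $e(p)=e(q)=2^n$. Then $e(p\perp q)\leqs 2^{n+1}<\dim(p\perp q)$ by Theorem~\ref{sum}. If the first inequality were strict, a subform of $p\perp q$ of dimension $2^{n+1}$ would have codimension less than $i_1(p\perp q)$. It would then be isotropic over $F(p\perp q)$, contrary to Theorem~\ref{hoff}.
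\end{proof}

The following example shows that Theorem~\ref{sum} applies to forms that are out of the reach of \eqref{oshea}. It is built from a pair of half-neighbours in the sense of \cite{H2}. The first example of a $16$-dimensional form with first Witt index two and without a binary factor is due to Vishik (see \cite{T}).

\begin{example}\label{half} Let $F=\mathbb{C}(\!(a_1)\!)\cdots(\!(a_4)\!)$, and write $a^x=a_1^{x_1}\cdots a_4^{x_4}$ for the square class indexed by $x\in\mathbb{F}_2^4$. The function $\gamma(x)=x_1x_2x_3+x_1x_4+x_2$ takes each of the values $0$ and $1$ eight times. Let $p$ be the diagonal form with entries $a^x$ for $\gamma(x)=0$, and let $q$ be that with entries $a^x$ for $\gamma(x)=1$. Then $p\perp q$ is an anisotropic Pfister form. Hence $p\simeq -q$ over both $F(p)$ and $F(q)$, and so $p$ and $q$ are isotropy equivalent. By Theorem~\ref{sum}, the form $\varphi=p\perp tq$ satisfies $i_1(\varphi)\geqs 2$.

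Suppose that $\varphi$ is a multiple of a form $\la 1,b\ra$. Over $F(\!(t)\!)$, where $\varphi$ is still anisotropic, $b$ then lies in a non-trivial square class $a^yt^{\varepsilon}$, and $b\varphi\simeq\varphi$. By Springer's theorem, $\gamma(x+y)=\gamma(x)+\varepsilon$ for all $x$. Comparing the terms of degree two in $x$ gives $y_1=y_2=y_3=0$. Thus $y_4x_1=\varepsilon$ for all $x$, so that $y=0$ and $\varepsilon=0$, a contradiction.

Hence $\varphi$ has no non-trivial Pfister factor. As $\dim\varphi=16$, Theorem~\ref{hoff} shows that $\varphi$ is not isotropy equivalent to any form of larger dimension either.
\end{example}

\begin{remark} The inequality of Theorem~\ref{sum} does not extend to sums of three pairwise isotropy-equivalent forms. Over $\mathbb{R}$, the sum of three copies of $\la 1,1\ra$ is a $6$-dimensional Pfister neighbour, and its first Witt index is two.
\end{remark}

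\end{document}
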